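\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\numberwithin{equation}{section}

\title[Duflo's theorem for $W$-algebras and symplectic singularities]{Duflo's theorem for finite $W$-algebras and quantized symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

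\begin{abstract}
We prove that, for any quantization of a conical symplectic singularity with a Hamiltonian $\C^\times$-action having an isolated fixed point, every prime ideal is the annihilator of a simple highest weight module, and every two-sided ideal is the annihilator of a module in category $\mc O$. Neither a symplectic resolution nor a triangular decomposition is assumed. As an application, we obtain Duflo's theorem for the finite $W$-algebras and $W$-superalgebras attached to nilpotent elements of standard Levi type. For semisimple Lie algebras we show that this is exactly the range in which the theorem holds, and we prove a parabolic version for every nilpotent element.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Description of Results}\label{sec:intro}

\subsection{Background and motivation}
Duflo's theorem \cite{Du} says that every primitive ideal in the enveloping algebra of a complex semisimple Lie algebra is the annihilator of a simple highest weight module. It is the first step in the classification of primitive ideals, as it reduces a question about all simple modules to one about category $\mc O$. It was extended to classical Lie superalgebras by Musson \cite{Mu} (see also \cite{CC}), and an analogue for torus invariants of Weyl algebras is due to Musson and Van den Bergh \cite{MV}. Ginzburg \cite{Gi03} used a Jacquet functor to prove it for algebras with a triangular structure, such as rational Cherednik algebras.

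Highest weight theory has since been developed for algebras that do not come with a triangular decomposition into subalgebras. Brundan, Goodwin and Kleshchev \cite{BGK} constructed it for finite $W$-algebras, and Braden, Licata, Proudfoot and Webster \cite{BLPW} for quantizations of conical symplectic resolutions. In these theories the role of the Cartan subalgebra is played by a subquotient. For an arbitrary quotient of such an algebra it is not even clear that this subquotient is nonzero, that is, that a single highest weight module exists.

The primitive ideals of a finite $W$-algebra $U(\g,e)$ have been compared with those of $U(\g)$ by Premet \cite{Pr07}, Losev \cite{Lo10,Lo11} and Ginzburg \cite{Gi09}, and by Xiao \cite{Xi} in the super case. Those of finite codimension with integral central character were classified by Losev and Ostrik \cite{LO}. However, the comparison map to the primitive spectrum of $U(\g)$ is not injective in general, so that Duflo's theorem for $U(\g)$ does not simply transfer to $U(\g,e)$.

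\subsection{Setup}\label{sec:setup}
All algebras are associative, unital and defined over $\C$. An ideal is two-sided unless stated otherwise. We call an algebra $A$ \emph{admissible} if it is equipped with data satisfying (A1)--(A3) below.

\begin{itemize}
\item[(A1)] $A$ has an exhaustive algebra filtration $F_0A\subseteq F_1A\subseteq\cdots$ by finite-dimensional subspaces, and $\gr A$ is a finite module over a finitely generated graded central subalgebra $R$.
\item[(A2)] There is an element $h\in A$ such that $\ad h$ preserves each $F_jA$ and is diagonalizable with integer eigenvalues. The induced operator on $\gr A$ preserves $R$.
\end{itemize}
We write $A_n=\{a\in A\mid [h,a]=na\}$ and call $n$ the \emph{weight}. The notations $A_{>0}$, $A_{\ge n}$, $R_n$, etc., always refer to weights. Every ideal of $A$ is graded by weight. The weights define an action of $\C^\times$ on $X:=(\Spec R)_{\rm red}$. For an ideal $I$ of $A$, let $V(I)\subseteq X$ be the zero set of $R\cap\gr I$.
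\begin{itemize}
\item[(A3)] $X$ is a closed $\C^\times$-stable subvariety of an affine variety $Y$ with symplectic singularities, on which $\C^\times$ acts preserving the symplectic form. For every ideal $I$ of $A$, the set $V(I)$ is a union of symplectic leaves of $Y$.
\end{itemize}

Every quotient $A/I$ of an admissible algebra is admissible, with $X$ replaced by $V(I)$. The basic example is a filtered quantization $A$ of a conical symplectic singularity $Y$, together with an element $h$ as in (A2). Here $R=\gr A=\C[Y]$, and (A3) holds because $\gr I$ is a Poisson ideal. We allow $\gr A$ to be noncommutative in order to include superalgebras.

The \emph{Cartan subquotient} of $A$ is
\[
C(A):=A_0\Big/\sum_{n>0}A_{-n}A_n .
\]
Every simple $C(A)$-module $E$ gives rise to a simple \emph{highest weight module} $L(E)$ over $A$; see Section \ref{sec:hw}.

\subsection{Goal}
The aim of this paper is to prove Duflo's theorem under the hypotheses (A1)--(A3) alone, and to determine its exact scope for finite $W$-algebras. To our knowledge, it was previously known neither for quantizations of general conical symplectic resolutions nor for finite $W$-algebras of general standard Levi type.

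\subsection{Main results}
We begin with the general statement.

\begin{thm}\label{thm:A}
Let $A$ be admissible and let $P$ be a prime ideal of $A$.
\begin{itemize}
\item[(1)] $P$ is the annihilator of the left module $A/(P+AA_{>0})$.
\item[(2)] If $A/P$ has finite length as a bimodule, then $P=\Ann L(E)$ for some simple $C(A)$-module $E$.
\item[(3)] If $\C^\times$ has finitely many fixed points in $V(P)$, then $P=\Ann L(E)$ for some finite-dimensional simple $C(A)$-module $E$.
\end{itemize}
\end{thm}

Part (3) is Duflo's theorem. It applies to every quantization, at every parameter, of a conical symplectic singularity on which the given action has an isolated fixed point. In particular, it applies to the categories $\mc O$ of \cite{BLPW}. By a theorem of Losev \cite{Lo17}, the hypothesis of (2) holds for all quantizations of conical symplectic resolutions, whatever the fixed locus is.

Now let $\g=\g_\oa\oplus\g_\ob$ be a semisimple Lie algebra, a basic classical Lie superalgebra, or $\mf{gl}(m|n)$. Let $e\in\g_\oa$ be nilpotent, and let $U(\g,e)$ be the finite $W$-(super)algebra. Let $\mf t$ be a Cartan subalgebra of the centralizer in $\g_\oa$ of an $\mf{sl}_2$-triple containing $e$, and let $\mf l$ be the centralizer of $\mf t$ in $\g_\oa$. One says that $e$ is of \emph{standard Levi type} if it is regular in $\mf l$. This is automatic for $\mf{sl}(n)$ and $\mf{gl}(m|n)$.

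Fix any $h\in\mf t$ which has integer eigenvalues on $\g$ and has centralizer $\mf l$ in $\g_\oa$. It defines an element of $U(\g,e)$, and hence a highest weight theory. For Lie algebras this is the theory of \cite{BGK}, and $C(U(\g,e))\cong U(\mf l,e)$ by \cite[Theorem 4.3]{BGK}. For superalgebras, simple modules and primitive ideals are taken in the $\Z/2$-graded sense.

\begin{thm}\label{thm:B}
\leavevmode
\begin{itemize}
\item[(1)] If $e$ is of standard Levi type, then every primitive ideal of $U(\g,e)$ is the annihilator of a simple highest weight module $L(E)$ with $\dim E<\infty$.
\item[(2)] If $\g$ is a semisimple Lie algebra and $e$ is arbitrary, then every primitive ideal of $U(\g,e)$ is the annihilator of $L(E)$ for some simple $U(\mf l,e)$-module $E$.
\item[(3)] If $\g$ is a semisimple Lie algebra and $e$ is not of standard Levi type, then the conclusion of {\rm(1)} is false.
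\end{itemize}
\end{thm}

\subsection{Additional results}

\subsubsection{Arbitrary ideals}
The proof also gives an analogue of Krull's intersection theorem, and with it a description of all ideals.

\begin{thm}\label{thm:C}
Let $A$ be admissible and let $I$ be an ideal of $A$.
\begin{itemize}
\item[(1)] We have $I=\bigcap_{n\ge1}(I+AA_{\ge n})$.
\item[(2)] Suppose that $\C^\times$ has finitely many fixed points in $X$. Then $A$ has finite length as a bimodule, and
\[
I=\Ann\big(A/(I+AA_{\ge n})\big)\qquad\text{for } n\gg0 .
\]
The module on the right has finite length, and its composition factors are of the form $L(E)$ with $\dim E<\infty$.
\end{itemize}
\end{thm}

\subsubsection{A degeneration of the regular bimodule}
All three theorems rest on Proposition \ref{prop:main}. We deform the bimodule $A$ by twisting its right action by $t\in\C^\times$, and let $t$ tend to $0$. The limit is
\[
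\bigoplus_{n\ge0}AA_{\ge n}/AA_{\ge n+1},
\]
a graded version of the Jacquet module, and it is built from highest weight modules. We show that it has the same growth as $A$. The only geometric input is a dimension bound for the support of the limit.

The use of a Jacquet functor to prove Duflo's theorem is due to Ginzburg \cite{Gi03}. The description of that functor as a limit along a one-parameter subgroup is due to Emerton, Nadler and Vilonen \cite{ENV}. Our family is a noncommutative counterpart of the degeneration of the diagonal used by Drinfeld and Gaitsgory \cite{DG}. No result of these three papers is needed below.

\subsection{Organization}
Section \ref{sec:prelim} collects facts about supports, highest weight modules and symplectic singularities. The dimension bound is proved in Section \ref{sec:geom}, and the degeneration is analysed in Section \ref{sec:deg}. Theorems \ref{thm:A} and \ref{thm:C} are deduced in Section \ref{sec:proofA}. Section \ref{sec:W} treats finite $W$-algebras.

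\section{Preliminaries}\label{sec:prelim}

\subsection{Supports and growth}\label{sec:growth}
Let $M=\bigoplus_{j\ge0}M^j$ be a nonzero finitely generated graded module over a finitely generated, nonnegatively graded commutative algebra with finite-dimensional components. Put $\delta=\dim\Supp M$. By the Hilbert--Serre theorem there are constants $c_1,c_2>0$ such that, for $j\gg0$,
\begin{equation}\label{eq:hilb}
\dim M^j=O(j^{\delta-1}),\qquad c_1j^{\delta}\le\sum_{i\le j}\dim M^i\le c_2j^{\delta}.
\end{equation}

Let $A$ satisfy (A1). Then $A$ is left and right Noetherian. For a finitely generated left or right module $M$ with a good filtration, put $V(M)=\Supp_R\gr M$. We use the notation $V(I)$ for an ideal only in the sense of Section \ref{sec:setup}, so that $V(I)$ is the support of the module $A/I$.

The set $V(M)$ does not depend on the good filtration, and its dimension is the Gelfand--Kirillov dimension of $M$. The support of an extension is the union of the supports. If $A$ is prime and $K\ne0$ is an ideal, then $K$ contains a regular element, and therefore
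\begin{equation}\label{eq:drop}
\dim V(K)<\dim X .
\end{equation}
See \cite[Chapters 3, 6 and 7]{KL} for these facts.

Let $I\subsetneq I'$ be ideals of $A$. We give $B=I'/I$ the subquotient filtration $F_jB$ and put $\Supp B=\Supp_R\gr B$. Since $R$ is central in $\gr A$, this is the support of $B$ both as a left and as a right module.

\begin{lem}\label{lem:supp}
Let $I_l$ and $I_r$ be the left and right annihilators of $B$. Then $\Supp B=V(I_l)=V(I_r)$.
\end{lem}

\begin{proof}
Write $B=b_1A+\dots+b_kA$. The map $a\mapsto(ab_1,\dots,ab_k)$ embeds the left module $A/I_l$ in $B^{\oplus k}$, so $V(I_l)\subseteq\Supp B$. The opposite inclusion holds because $B$ is a finitely generated left $A/I_l$-module. The proof for $I_r$ is symmetric.
\end{proof}

\subsection{Highest weight modules}\label{sec:hw}
Let $A$ satisfy (A1) and (A2), and let $E$ be a simple $C(A)$-module. We regard $E$ as an $A_{\ge0}$-module on which $A_{>0}$ acts by zero. The element $h$ is central in $C(A)$, which has countable dimension, so $h$ acts on $E$ by a scalar. Hence $A\otimes_{A_{\ge0}}E$ is graded by the eigenvalues of $h$, with top component $E$. It has a unique simple quotient, which we denote by $L(E)$.

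Conversely, let $L$ be a $\Z$-graded $A$-module whose degrees are bounded above and which is simple as a graded module. Its top component $E$ is a simple $A_0$-module and is killed by $A_{>0}$. Thus $L\cong L(E)$.

The left module
\[
\Delta:=A/AA_{>0}=\bigoplus_{n\le0}\Delta_n
\]
is graded by weight. It is an $(A,C(A))$-bimodule, and $\Delta_0=C(A)$. The next lemma is standard (compare \cite{BLPW}). We prove it because $\gr A$ need not be commutative.

\begin{lem}\label{lem:finite}
Suppose that $\C^\times$ has finitely many fixed points in $X$. Then $C(A)$ is finite dimensional and $\Delta$ has finite length. Its composition factors are of the form $L(E)$ with $\dim E<\infty$.
\end{lem}

\begin{proof}
The algebra $\bar R=R/RR_{>0}$ is generated by finitely many elements of nonpositive weight. Its weight zero part is the coordinate ring of the fixed point scheme, so it is finite dimensional. Hence all weight spaces of $\bar R$ are finite dimensional. As $\gr\Delta$ is a finite $\bar R$-module, every $\Delta_n$ is finite dimensional. In particular, so is $C(A)$.

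Let $b$ be the minimal polynomial of $h$ in $C(A)$, and let $\Sigma$ be its set of roots. Since $ha=a(h+n)$ for $a\in A_n$, the operator $b(h-n)$ kills $\Delta_n$. So $\Delta$ is the direct sum of finite-dimensional generalized $h$-eigenspaces $\Delta^\mu$, with $\mu\in\Sigma+\Z_{\le0}$.

In a nonzero subquotient of $\Delta$, choose an eigenvalue $\mu$ with maximal real part. The corresponding generalized eigenspace is killed by $A_{>0}$. It is therefore a finite-dimensional $C(A)$-module, and $\mu\in\Sigma$. It follows that the length of $\Delta$ is at most $\sum_{\mu\in\Sigma}\dim\Delta^\mu$, and that the simple subquotients have the stated form.
\end{proof}

By symmetry, the right module $\Delta':=A/A_{<0}A$ has finite length under the same hypothesis.

\subsection{Symplectic singularities}\label{sec:symp}
A normal affine variety $Y$ has \emph{symplectic singularities} \cite{Be} if its smooth locus carries a symplectic form $\omega$ whose pull-back to a resolution of singularities extends to a regular form. Then $\C[Y]$ is a Poisson algebra. For $\varphi\in\C[Y]$ we write $\xi_\varphi$ for the Hamiltonian vector field, normalized by $\iota_{\xi_\varphi}\omega=d\varphi$. We need three results.

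\begin{itemize}
\item[(S1)] (Kaledin \cite{Ka}.) $Y$ has finitely many symplectic leaves. They are smooth, irreducible and locally closed, and their closures are Poisson subvarieties. Every closed Poisson subvariety is a union of leaves.
\item[(S2)] (Kebekus \cite[Theorem 5.2]{Ke}.) For every morphism $g$ between varieties with klt singularities there is a pull-back $g^{[*]}$ of reflexive differential forms. It is compatible with composition, and it agrees with the usual pull-back wherever the latter is defined. This applies to $Y$, whose singularities are canonical by \cite{Be}.
\item[(S3)] (\cite[Corollary 4.7]{GKK}.) Every vector field on $Y$ lifts to the functorial resolution $\pi:\widetilde Y\to Y$.
\end{itemize}

\section{Attracting and Repelling Sets}\label{sec:geom}

In this section $Y$ is an affine variety with symplectic singularities, and $\C^\times$ acts on $Y$ preserving $\omega$. Let $Z\subseteq Y\times Y$ be the common zero set of the functions
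\begin{equation}\label{eq:Z}
\varphi\otimes1\ \ (n>0),\qquad 1\otimes\varphi\ \ (n<0),\qquad \varphi\otimes1-1\otimes\varphi\ \ (n=0),
\end{equation}
where $\varphi\in\C[Y]$ has weight $n$. Thus $Z$ consists of the pairs of points whose orbits converge, in opposite directions, to the same fixed point. If $X\subseteq Y$ is closed and $\C^\times$-stable, then $Z\cap(X\times X)$ is defined by the same equations with $\varphi\in\C[X]$.

For a leaf $S$ with inclusion $i:S\to Y$, put $\omega_S=i^{[*]}\omega$. The following fact is implicit in \cite{Ka}.

\begin{lem}\label{lem:nondeg}
The form $\omega_S$ is nondegenerate.
\end{lem}

\begin{proof}
Put $\widetilde\omega=\pi^{[*]}\omega$. For $\varphi\in\C[Y]$, let $\widetilde\xi_\varphi$ be the lift of $\xi_\varphi$ given by (S3). The identity $\iota_{\widetilde\xi_\varphi}\widetilde\omega=d(\pi^*\varphi)$ holds on a dense open subset of $\widetilde Y$, hence everywhere.

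The field $\widetilde\xi_\varphi$ preserves the ideal sheaf generated by the ideal of $\overline S$. In characteristic zero, a derivation that preserves an ideal also preserves the minimal primes over it. So $\widetilde\xi_\varphi$ is tangent to every irreducible component of $\pi^{-1}(\overline S)$.

Choose a component that dominates $\overline S$, and a smooth dense open subset $\widetilde S$ of it lying over $S$. Let $p:\widetilde S\to S$ be the projection. By (S2), $\widetilde\omega|_{\widetilde S}=p^*\omega_S$. Therefore
\[
p^*(\iota_{\xi_\varphi}\omega_S)=p^*(d\varphi|_S).
\]
As $p$ is dominant, $\iota_{\xi_\varphi}\omega_S=d\varphi|_S$. The differentials $d\varphi|_S$ span every cotangent space of $S$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:dim}
Let $X'$ and $X''$ be unions of leaves of $Y$. Then
\[
\dim\big(Z\cap(X'\times X'')\big)\le\tfrac12(\dim X'+\dim X'').
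\]
\end{prop}

\begin{proof}
By (S1) we may assume that $X'=S$ and $X''=S'$ are leaves. Let $U$ be a smooth irreducible locally closed subvariety of $Z\cap(S\times S')$, with projections $x:U\to S$ and $y:U\to S'$. By Lemma \ref{lem:nondeg} it suffices to prove that $x^*\omega_S=y^*\omega_{S'}$. Indeed, $U$ is then isotropic in $S\times S'$ for the nondegenerate form $\omega_S\oplus(-\omega_{S'})$.

For $\varphi\in\C[Y]$ of weight $n$, put
\[
\Phi^*\varphi=t^{-n}x^*\varphi,\qquad \Psi^*\varphi=t^{n}y^*\varphi .
\]
By \eqref{eq:Z}, no negative powers of $t$ occur. These formulas therefore define morphisms $\Phi,\Psi:\mathbb A^1\times U\to Y$. Denote their restrictions to $\{t\}\times U$ by $\Phi_t$ and $\Psi_t$. Again by \eqref{eq:Z}, we have $\Phi_0=\Psi_0$.

For $t\ne0$, the map $\Phi_t$ is the composite of $x$ with an automorphism of $Y$ that preserves $\omega$. Hence $\Phi_t^{[*]}\omega=x^*\omega_S$ by (S2). For every $t$, including $t=0$, the form $\Phi_t^{[*]}\omega$ is the restriction to $\{t\}\times U$ of the regular form $\Phi^{[*]}\omega$. By continuity, $\Phi_0^{[*]}\omega=x^*\omega_S$. In the same way, $\Psi_0^{[*]}\omega=y^*\omega_{S'}$. The two forms are thus equal.
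\end{proof}

\section{A Degeneration of the Regular Bimodule}\label{sec:deg}

Throughout this section $A$ is admissible.

\subsection{The lattice}
Let $\mc E=(A\otimes A^{\op})[t]$. We filter $\mc E$ by the tensor product filtration, with $t$ in degree $0$. Then $\gr\mc E$ is a finite module over its central subalgebra $(R\otimes R)[t]$.

The algebra $\mc E$ acts on $A[t^{\pm1}]$ as follows: $t$ acts by multiplication, and
\[
(a\otimes b)\cdot m=t^{-n}\,amb\qquad(a\in A,\ b\in A_n).
\]
The submodule generated by $1$ is
\begin{equation}\label{eq:L}
\mc L=\mc E\cdot1=\bigoplus_{k\in\Z}t^k\,AA_{\ge-k}.
\end{equation}
Put $G_j\mc L=F_j\mc E\cdot1$. This is a finitely generated $\C[t]$-module, and
\begin{equation}\label{eq:sandwich}
(F_jA)[t]\subseteq G_j\mc L\subseteq(F_jA)[t^{\pm1}].
\end{equation}

Let $a\in A_n$. The generator $1$ is killed by $a\otimes1-t^n(1\otimes a)$ if $n\ge0$, and by $1\otimes a-t^{-n}(a\otimes1)$ if $n\le0$. An element $r\in R_n$ of degree $i$ lifts to an element of $F_iA\cap A_n$. Hence the central elements
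\begin{equation}\label{eq:rel}
r\otimes1-t^n(1\otimes r)\ \ (r\in R_n,\ n\ge0),\qquad
1\otimes r-t^{-n}(r\otimes1)\ \ (r\in R_n,\ n\le0)
\end{equation}
of $\gr\mc E$ kill the generator of the cyclic module $\gr\mc L$. So they kill all of $\gr\mc L$. At $t=0$ they become the equations \eqref{eq:Z} of $Z\cap(X\times X)$.

\subsection{The limit}
For an ideal $I$ of $A$, put $\mc L(I)=\mc L\cap I[t^{\pm1}]$. For ideals $I\subseteq I'$, define the $A$-bimodule
\[
\mc J(I',I)=\mc M/t\mc M,\qquad\text{where }\mc M=\mc L(I')/\mc L(I).
\]
We write $\mc J(I)=\mc J(I,0)$. The module $\mc M$ embeds in $(I'/I)[t^{\pm1}]$, so $t$ acts on it injectively. This gives an exact sequence of bimodules
\begin{equation}\label{eq:exact}
0\to\mc J(I)\to\mc J(I')\to\mc J(I',I)\to0 .
\end{equation}

The bimodule $\mc J(A)$ is generated by the image $\bar1$ of $1$, and $A_{>0}\bar1=0=\bar1A_{<0}$. Thus there is a surjection of bimodules
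\begin{equation}\label{eq:surj}
\Delta\otimes_\C\Delta'\twoheadrightarrow\mc J(A).
\end{equation}

We give $\mc M$ and $\mc J(I',I)$ the filtrations induced by $G$. Then $\gr\mc J(I',I)$ is a finite $R\otimes R$-module.

\begin{prop}\label{prop:main}
Let $I\subsetneq I'$ be ideals of $A$. Put $B=I'/I$ and $\delta=\dim\Supp B$. Then the support of $\gr\mc J(I',I)$ is contained in $Z\cap(\Supp B\times\Supp B)$ and has dimension exactly $\delta$. In particular, $\mc J(I',I)\ne0$.
\end{prop}

\begin{proof}
Write $G_j=G_j\mc M$, $N=\gr\mc M$ and $\mc J=\mc J(I',I)$. Let $N'$ be the kernel of $t$ on $N$. We denote graded components by upper indices.

\emph{Step 1: supports.} The module $N$ is a subquotient of $\gr\mc L$. So it is finite over $(R\otimes R)[t]$ and is killed by the elements \eqref{eq:rel}. The left and right annihilators $I_l$ and $I_r$ of $B$ kill $\mc M$ on the respective sides. Hence $N$ is also killed by $(R\cap\gr I_l)\otimes1$ and by $1\otimes(R\cap\gr I_r)$.

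By Lemma \ref{lem:supp}, both $N'$ and $N/tN$ are therefore finite $R\otimes R$-modules supported on $Z\cap(\Supp B\times\Supp B)$. The same is true of $\gr\mc J$, which is a quotient of $N/tN$. By Lemma \ref{lem:supp} and (A3), $\Supp B$ is a union of leaves. So this set has dimension at most $\delta$ by Proposition \ref{prop:dim}. In particular, \eqref{eq:hilb} gives
\begin{equation}\label{eq:torsion}
\dim(N')^j=O(j^{\delta-1}).
\end{equation}

\emph{Step 2: a uniform shift.} We claim that there is an integer $c\ge0$ such that
\begin{equation}\label{eq:AR}
G_j\cap t\mc M\subseteq tG_{j+c}\qquad\text{for all }j.
\end{equation}
For the filtration $G_j\cap t\mc M$ of the submodule $t\mc M$, the associated graded module is a submodule of $N$. It is therefore finitely generated over $\gr\mc E$. So there are finitely many elements $m_i\in G_{d_i}\cap t\mc M$ such that
\[
G_j\cap t\mc M=\sum_iF_{j-d_i}\mc E\cdot m_i\qquad\text{for all }j .
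\]
Write $m_i=tm_i'$, and choose $c$ with $m_i'\in G_{d_i+c}$ for all $i$. This proves \eqref{eq:AR}.

\emph{Step 3: growth.} The $\C[t]$-module $G_j$ is finitely generated and torsion free. By \eqref{eq:sandwich} its rank is $\dim F_jB$. Hence $\dim G_j/tG_j=\dim F_jB$. Since $G_j\mc J=G_j/(G_j\cap t\mc M)$, we get
\[
\dim G_j\mc J=\dim F_jB-\dim\big((G_j\cap t\mc M)/tG_j\big).
\]
By \eqref{eq:AR}, division by $t$ identifies $(G_j\cap t\mc M)/tG_j$ with
\[
\{m\in G_{j+c}\mid tm\in G_j\}/G_j .
\]
Filter this space by $G_{j+1},\dots,G_{j+c}$. If $i\ge1$, $m\in G_{j+i}$ and $tm\in G_j$, then the class of $m$ in $N^{j+i}$ is killed by $t$. So the successive quotients embed in $(N')^{j+1},\dots,(N')^{j+c}$. As $c$ does not depend on $j$, the estimate \eqref{eq:torsion} yields
\[
\dim G_j\mc J=\dim F_jB+O(j^{\delta-1}).
\]
By \eqref{eq:hilb}, applied to $\gr B$, the right-hand side is bounded below by a positive multiple of $j^\delta$ for $j\gg0$. Applying \eqref{eq:hilb} to $\gr\mc J$, we conclude that its support has dimension at least $\delta$. Step 1 gives the opposite inequality.
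\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:C}}\label{sec:proofA}

\subsection{Proof of Theorem \ref{thm:C}}
For (1), we may replace $A$ by $A/I$ and assume that $I=0$. Let $K=\bigcap_nAA_{\ge n}$. This left ideal is two-sided, because $AA_{\ge n}A_m\subseteq AA_{\ge n+m}$. By \eqref{eq:L} we have $\mc L(K)=K[t^{\pm1}]$, so $\mc J(K)=0$. Proposition \ref{prop:main} forces $K=0$.

For (2), the modules $\Delta$ and $\Delta'$ have finite length by Lemma \ref{lem:finite}. Simple modules over $A$ and $A^{\op}$ have endomorphism algebra $\C$, since $A$ has countable dimension. So the tensor product of a simple left module and a simple right module is a simple bimodule. By \eqref{eq:surj}, the bimodule $\mc J(A)$ has finite length.

By \eqref{eq:exact} and Proposition \ref{prop:main}, the assignment $I\mapsto\mc J(I)$ takes a strictly increasing chain of ideals to a strictly increasing chain of sub-bimodules of $\mc J(A)$. Hence $A$ has finite length as a bimodule.

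The ideals $K_n=\Ann\big(A/(I+AA_{\ge n})\big)$ form a decreasing chain, and $I\subseteq K_n\subseteq I+AA_{\ge n}$. The chain stabilizes, and its intersection is $I$ by (1). Thus $K_n=I$ for $n\gg0$.

Finally, the Noetherian module $AA_{\ge k}/AA_{\ge k+1}$ is generated by finitely many elements of $A_k$, and these are killed by $A_{>0}$. So it is a quotient of a finite direct sum of copies of $\Delta$. The last assertion now follows from Lemma \ref{lem:finite}. \qed

\subsection{Proof of Theorem \ref{thm:A}}
The algebra $C(A/P)$ is a quotient of $C(A)$, and the modules $L(E)$ for $A/P$ are modules of the same form for $A$. So we may assume that $A$ is prime and $P=0$. Put $D=\dim X$.

(1) Let $K=\Ann\Delta$ and suppose that $K\ne0$. By \eqref{eq:surj}, the ideal $K$ kills $\mc J(A)$ on the left. Hence $\gr\mc J(A)$ is supported on $Z\cap(V(K)\times X)$. By (A3), Proposition \ref{prop:dim} and \eqref{eq:drop}, this set has dimension at most
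\[
\tfrac12\big(\dim V(K)+D\big)<D .
\]
This contradicts Proposition \ref{prop:main} for the ideals $0\subsetneq A$. So $\Delta$ is faithful.

(2) Choose a minimal nonzero ideal $K$. Since $A$ is prime, $K^2=K$, and $K$ is contained in every nonzero ideal. By (1), $K\Delta$ is a nonzero graded submodule of $\Delta$. It is finitely generated, so it has a quotient $L$ that is simple as a graded module. The degrees of $L$ are bounded above. Thus $L\cong L(E)$ for a simple $C(A)$-module $E$, by Section \ref{sec:hw}.

From $K^2=K$ we get $KL=L$. So $\Ann L$ does not contain $K$, and therefore $\Ann L=0$.

(3) By Theorem \ref{thm:C}(2), the hypothesis of (2) is satisfied. The module $E$ is finite dimensional by Lemma \ref{lem:finite}. \qed

\begin{cor}
Let $A$ be admissible, and suppose that $\C^\times$ has finitely many fixed points in $X$. Then the number of prime ideals of $A$ is at most the number of isomorphism classes of simple modules over the finite-dimensional algebra $C(A)$.
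\end{cor}

\begin{rem}
Some hypothesis such as (A3) is necessary. The enveloping algebra of the Lie algebra $\C h\oplus\C x$ with $[h,x]=x$ is prime and satisfies (A1) and (A2). But $x$ kills $\Delta$, so Theorem \ref{thm:A}(1) fails for it.
\end{rem}

\section{Finite $W$-algebras and Proof of Theorem \ref{thm:B}}\label{sec:W}

\subsection{Finite $W$-(super)algebras}\label{sec:Wdef}
We keep the notation introduced before Theorem \ref{thm:B}. Let $(e,x,f)$ be the $\mf{sl}_2$-triple, and let $\g=\bigoplus_i\g(i)$ be the eigenspace decomposition of $\ad x$. Put $\chi=(e\,|\,\cdot)$, where $(\cdot\,|\,\cdot)$ is an even nondegenerate invariant form on $\g$.

The form $\chi([\cdot,\cdot])$ on $\g(-1)$ is nondegenerate, and it pairs the eigenspaces of $\ad h$ with opposite eigenvalues. We may therefore choose an $\ad h$-stable, $\Z/2$-graded maximal isotropic subspace of $\g(-1)$. Let $\mf m$ be its sum with $\bigoplus_{i\le-2}\g(i)$. Set
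\[
Q=U(\g)\otimes_{U(\mf m)}\C_\chi,\qquad W=U(\g,e)=Q^{\ad\mf m}.
\]
Since $h$ normalizes $\mf m$ and $\chi([h,\mf m])=0$, the image of $h$ in $Q$ lies in $W$. The commutator with this element is the operator induced by $\ad h$, and it preserves the Kazhdan filtration.

Let $\mc S=e+\g_\oa^f$ be the Slodowy slice of $\g_\oa$, and let $\mc N\subseteq\g_\oa$ be the nilpotent cone. We use the following two facts. They are proved in \cite{Pr02,GG} for Lie algebras and in \cite{ZS,SX} for Lie superalgebras.

\begin{itemize}
\item[(W1)] (PBW theorem.) The Kazhdan filtrations of $Q$ and $W$ are nonnegative, with finite-dimensional terms, and supercommutators in $W$ lower the degree by $2$. The algebra $\gr W$ is the symmetric superalgebra of $\g^e$, with one additional odd generator if $\dim\g(-1)_\ob$ is odd. The module $\gr Q$ is free over $\gr W$. Setting the odd coordinates to zero and restricting to $\mc S$ gives a homomorphism $\rho:\gr Q\to\C[\mc S]$. It maps $\gr W$ onto $\C[\mc S]$ with nilpotent kernel.
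\item[(W2)] (Skryabin's equivalence.) If $M$ is a simple $W$-module, then $Q\otimes_WM$ is a simple $\g$-module.
\end{itemize}

Let $R$ be the even part of $\gr W$. It is a central subalgebra over which $\gr W$ is finite, and $(\Spec R)_{\rm red}=\mc S$. The Poisson bracket of $R$ is induced by that of $S(\g)$. Modulo the ideal generated by $\g_\ob$, the bracket of two even elements of $S(\g)$ is the bracket of their images in $S(\g_\oa)$. So the induced bracket on $\C[\mc S]$ is the usual one, obtained by reduction from $\g_\oa^*$ as in \cite{GG}.

The Poisson subvariety
\[
Y=\mc S\cap\mc N
\]
is normal, and the Springer resolution restricts to a symplectic resolution of it; see \cite{Pr02,Gi09}. Thus $Y$ has symplectic singularities. The $\C^\times$-action generated by $h$ preserves its symplectic form.

\begin{lem}\label{lem:nil}
If $P$ is a primitive ideal of $W$, then $V(P)\subseteq Y$.
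\end{lem}

\begin{proof}
Let $P=\Ann M$ with $M$ simple. By (W2), $\widetilde M=Q\otimes_WM$ is a simple $\g$-module. It is finitely generated over $U(\g_\oa)$, so it has a simple $\g_\oa$-quotient $M_0$. Hence $\widetilde M$ embeds in the module coinduced from $M_0$. As a $\g_\oa$-module, the latter is the tensor product of $M_0$ with a finite-dimensional module. By Kostant's theorem \cite{Ko}, the center of $U(\g_\oa)$ acts on $\widetilde M$ through a finite-dimensional quotient.

Let $p\in S(\g_\oa)^{\g_\oa}$ be homogeneous of positive degree, and let $z\in U(\g_\oa)$ be its symmetrization. There is a monic polynomial $b$, of degree $k\ge1$ say, such that $b(z)\widetilde M=0$. Since $z$ commutes with $x$, the Kazhdan symbol of $b(z)$ is $p^k$.

By (W1), $Q$ is a free right $W$-module, with a basis that lifts a homogeneous basis of $\gr Q$ over $\gr W$. This has two consequences. First, $W/P$ embeds in a product of copies of $M$, so $Q/QP$ embeds in a product of copies of $\widetilde M$. Therefore the image of $b(z)$ in $Q$ lies in $QP$. Second, $\gr(QP)=\gr Q\cdot\gr P$.

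It follows that the image of $p^k$ in $\gr Q$ lies in $\gr Q\cdot\gr P$. Applying $\rho$, we see that $p$ vanishes on $V(P)$. The common zero set of all such $p$ is $\mc N$.
\end{proof}

To take care of parity, let $\widehat W=W\rtimes\Z/2$, where the generator of $\Z/2$ acts by the parity automorphism and has filtration degree $0$. Then $\widehat W$-modules are the same as $W$-supermodules, and $C(\widehat W)=C(W)\rtimes\Z/2$.

\begin{prop}\label{prop:adm}
Let $M$ be a simple $W$-supermodule. Then $\widehat W/\Ann_{\widehat W}M$ is admissible, with $Y=\mc S\cap\mc N$. If $\g$ is a Lie algebra, then so is $W/\Ann_WM$.
\end{prop}

\begin{proof}
The algebra $R$ is central in $\gr\widehat W$, and $\gr\widehat W$ is finite over it. This gives (A1), and (A2) was checked above.

For an even element $a\in F_iW$ we have $[a,F_j\widehat W]\subseteq F_{i+j-2}\widehat W$. So, for every ideal $I$ of $\widehat W$, the ideal $R\cap\gr I$ is Poisson, and $V(I)$ is a closed Poisson subvariety of $\mc S$. If $I$ contains $\Ann_{\widehat W}M$, then $V(I)\subseteq Y$ by Lemma \ref{lem:nil}. By (S1) it is a union of leaves, which proves (A3). The same argument applies to $W$ when $\g$ is a Lie algebra.
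\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
(1) The fixed locus of $\C^\times$ in $\mc S$ is $e+\mf l^f$, the Slodowy slice of $\mf l$ at $e$. If $e$ is regular in $\mf l$, this is the Kostant section of $\mf l$, and $e$ is its only nilpotent element. So $\C^\times$ has exactly one fixed point in $Y$.

Let $M$ be a simple $W$-supermodule. By Proposition \ref{prop:adm} and Theorem \ref{thm:A}(3), there is a finite-dimensional simple $C(W)$-supermodule $E$ such that $\Ann_{\widehat W}M=\Ann_{\widehat W}L(E)$. Intersecting with $W$ proves the claim.

(2) A primitive ideal $P$ of $W$ contains the kernel of a character $\lambda$ of the center of $U(\g)$. So $W/P$ is a quotient of the central reduction $W_\lambda$. The latter is the algebra of global sections of a quantization of the Springer resolution of $Y$; see \cite{Lo12}. By \cite[Theorem 1.3]{Lo17}, such an algebra has finite length as a bimodule. Now apply Proposition \ref{prop:adm}, Theorem \ref{thm:A}(2) and the isomorphism $C(W)\cong U(\mf l,e)$.

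(3) Let $\mf h$ be a Cartan subalgebra of $\mf l$. Parametrize the central characters of $\g$ and $\mf l$ by $\mf h^*$, using the $\rho$-shifted Harish-Chandra maps. By \cite[Theorem 4.7]{BGK}, if $L(E)$ has central character $\lambda$, then $E$ has central character $w\lambda+\kappa$. Here $w$ lies in the Weyl group of $\g$, and $\kappa\in\mf h^*$ does not depend on $E$.

Choose $\lambda$, outside a countable union of hyperplanes, so that no $w\lambda+\kappa$ takes an integer value on a coroot of $\mf l$. Since $\gr W_\lambda=\C[Y]\ne0$, there is a primitive ideal $P$ of $W$ with central character $\lambda$. Suppose that $P=\Ann L(E)$ with $\dim E<\infty$.

Let $J\subseteq U(\mf l)$ be the annihilator of the simple $\mf l$-module that corresponds to $E$ under Skryabin's equivalence. By the choice of $\lambda$, the relevant central reduction of $U(\mf l)$ is a simple algebra. So the associated variety of $J$ is the whole nilpotent cone of $\mf l$. On the other hand, since $E$ is finite dimensional, this variety is the closure of the orbit of $e$ in $\mf l$, by \cite[Theorem 3.1]{Pr07}. Thus $e$ is regular in $\mf l$, contrary to the assumption. \qed

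\begin{rem}
For a Lie superalgebra and an arbitrary even nilpotent element, Proposition \ref{prop:adm} and Theorem \ref{thm:A}(1) show that every primitive ideal $P$ of $W$ is the annihilator of $W/(P+WW_{>0})$. We do not claim the super analogue of Theorem \ref{thm:B}(2). By Theorem \ref{thm:A}(2), it would follow from the finite length of the primitive quotients of $\widehat W$ as bimodules.
\end{rem}

\end{document}
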